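\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\newtheorem{remark}[theorem]{Remark}
\def\pa{\partial}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\Vol{\operatorname{Vol}}
\def\dv{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf An Obata type theorem and sharp Sobolev inequalities for conformal metrics with constant scalar curvature and constant boundary mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a compact manifold of dimension $n\geq3$, every metric of constant sectional curvature with umbilic boundary of constant mean curvature minimizes the total scalar plus total mean curvature among conformal metrics of the same volume and boundary area, and we find all minimizers. In dimension three this gives the variational form of Obata's theorem for all Einstein metrics with such boundary. The main step is a sharp Sobolev inequality on the sphere with any finite number of disjoint round balls removed. We also extend Escobar's sharp trace inequality to these domains. Unlike on closed manifolds, solutions that are not minimizers need not be Einstein.

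\medskip
{\bf 2020 MSC:} Primary 53C18, 46E35; Secondary 53C24, 35J65.
\end{abstract}

\section{Introduction}

Two theorems underlie the variational theory of scalar curvature on closed manifolds. The solution of the Yamabe problem provides a minimizer in every conformal class. Obata's theorem \cite{Ob} identifies the minimizers, and all other solutions, when the class contains an Einstein metric: they are Einstein. This paper concerns the second theorem on manifolds with boundary.

Let $(M,g_0)$ be a compact connected Riemannian manifold of dimension $n\geq3$ with nonempty smooth boundary. We write $R$ for the scalar curvature, $\nu$ for the outward unit normal and $h$ for the mean curvature, normalized so that $h=1$ for the Euclidean unit ball. The metric $g=u^{4/(n-2)}g_0$ has $R_g=n(n-1)\kappa$ and $h_g=c$ exactly when
\begin{equation}\label{pde}
\begin{cases}
-\frac{4(n-1)}{n-2}\Delta_{g_0}u+R_{g_0}u=n(n-1)\kappa\,u^{\frac{n+2}{n-2}}&\text{in }M,\\[1mm]
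\frac{2}{n-2}\pa_\nu u+h_{g_0}u=c\,u^{\frac{n}{n-2}}&\text{on }\pa M.
\end{cases}
\end{equation}
The existence theory for \eqref{pde} began with Cherrier \cite{Ch} and Escobar \cite{E3,E4}. Han and Li \cite{HL1,HL2} conjectured that for $\kappa>0$ there is a solution for every $c$ if the Yamabe constant $Y(M,\pa M)$ is positive. Chen and Sun \cite{CS} obtained solutions with $\kappa,c>0$ by minimization, and Chen, Ruan and Sun \cite{CRS} proved the conjecture in most cases. For compactness and its failure we refer to Gong, Kim, Musso and Wei \cite{GKMW}.

The relevant functional is
\[
\E(g)=\int_MR_g\,d\mu_g+2(n-1)\int_{\pa M}h_g\,d\sigma_g .
\]
Einstein metrics with umbilic boundary of constant mean curvature are critical for $\E$ among all metrics of given volume and boundary area; compare Ara\'ujo \cite{Ar}. This leads to the following question.

\begin{question}
Does such a metric minimize $\E$ among conformal metrics of the same volume and boundary area? Are all minimizers Einstein?
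\end{question}

Escobar \cite{E2} extended Obata's theorem to two situations: totally geodesic boundary with $c=0$, and the ball. The minimization problem on the ball was solved for all volumes and areas by Carlen and Loss \cite{CL}; see also Maggi and Neumayer \cite{MN}. When $\kappa,c\leq0$ the answer is yes by H\"older's inequality. Hamanaka and Ho \cite[Problem 3.2]{HH} recently asked for an Obata type theorem in the scalar-flat case, and \cite{Ak,Jo} contain results that compare two conformal Einstein metrics. The obstacle is a boundary term in Obata's identity which has no sign when $c\neq0$. Our first theorem answers the question for all metrics of constant curvature.

\begin{theorem}\label{thm:obata}
Suppose that $g_0$ has constant sectional curvature $\kappa$ and that $\pa M$ is umbilic with $h_{g_0}\equiv c$, where $\kappa,c\in\R$. If $g\in[g_0]$ has the same volume and the same boundary area as $g_0$, then
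\[
\E(g)\geq\E(g_0).
\]
Equality holds if and only if $g$ has constant sectional curvature $\kappa$ and $h_g\equiv c$. In particular, the answer to the Question is yes for every Einstein metric in dimension three.
\end{theorem}

The new cases are $\kappa>0>c$ and $\kappa<0<c<\sqrt{-\kappa}$. They comprise the sphere minus any family of disjoint balls of equal radius less than $\pi/2$, the quotients of these manifolds, and hyperbolic manifolds with convex equidistant boundary. The theorem is false if minimizers are replaced by arbitrary solutions.

\begin{proposition}\label{prop:example}
Let $n\geq3$ and $c<0$. Let $M$ be the unit sphere $S^n$ minus two open balls of radius $\operatorname{arccot}|c|$ with disjoint closures and non-antipodal centers. Then $M$ carries a conformal metric with $R=n(n-1)$ and $h=c$ that is not Einstein.
\end{proposition}

Theorem \ref{thm:obata} rests on a sharp inequality, for which we need some notation. A \emph{circle domain} is a set $\Omega=S^n\setminus(B_1\cup\dots\cup B_k)$, where the $B_i$ are open geodesic balls with disjoint closures. We put $\Sigma_i=\pa B_i$. Let $\omega_n$ be the volume of $S^n$. For $s\geq0$, let $v(s)$ be the volume of a ball of radius $\operatorname{arccot}s\in(0,\pi/2]$ in $S^n$. Its boundary has mean curvature $s$ and area
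\[
\alpha(s)=\omega_{n-1}(1+s^2)^{-\frac{n-1}{2}}.
\]

\begin{theorem}\label{thm:sphere}
Let $\Omega$ be a circle domain in $S^n$, $n\geq3$, with $k$ boundary components. Let $s_1,\dots,s_k\geq0$ satisfy $V_*:=\omega_n-\sum_iv(s_i)>0$. Then every conformal metric $g$ on $\Omega$ of volume $V_*$ satisfies
\begin{equation}\label{ineq:sphere}
\E(g)+2(n-2)\sum_{i=1}^ks_i|\Sigma_i|_g\ \geq\ n(n-1)V_*-2\sum_{i=1}^ks_i\,\alpha(s_i).
\end{equation}
Equality holds if and only if $g$ has constant sectional curvature $1$ and $h_g=-s_i$ on $\Sigma_i$ for each $i$.
\end{theorem}

The right side does not depend on the sizes or positions of the $B_i$, and no sign is required of $Y(\Omega,\pa\Omega)$. Every circle domain is M\"obius equivalent to one whose balls have radii at most $\pi/2$, so \eqref{ineq:sphere} is attained on every circle domain for suitable $s_i$. For $k=0$ it is the inequality of Aubin and Talenti \cite{Au,Ta}, and for $k=1$ it is due to Carlen and Loss. For $k\geq2$ the domains have conformal moduli, and we know of no earlier sharp result of this kind. One consequence is a sharp lower bound for the energy of all solutions in the problem of Han and Li.

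\begin{corollary}\label{cor}
Let $\Omega$ be a circle domain with $k$ boundary components and $Y(\Omega,\pa\Omega)>0$, and let $s\geq0$. Every conformal metric $g$ with $R_g=n(n-1)$ and $h_g=-s$ satisfies
\[
(n-1)\Vol(g)-s|\pa\Omega|_g\geq(n-1)\omega_n-k\big((n-1)v(s)+s\alpha(s)\big),
\]
with equality if and only if $g$ has constant sectional curvature.
\end{corollary}

There is also a scalar-flat counterpart. For $k=0$ it is the trace inequality of Escobar \cite{E1} and Beckner \cite{Be}.

\begin{theorem}\label{thm:flat}
Let $\Omega$ be a circle domain in $S^n$, $n\geq3$, with boundary components $\Sigma_0,\Sigma_1,\dots,\Sigma_k$ listed in any order. Every conformal metric $g$ on $\Omega$ satisfies
\[
\E(g)\geq2(n-1)\,\omega_{n-1}^{\frac1{n-1}}\Big(|\Sigma_0|_g^{\frac{n-2}{n-1}}-\sum_{i=1}^k|\Sigma_i|_g^{\frac{n-2}{n-1}}\Big).
\]
Equality holds if and only if $(\Omega,g)$ is isometric to a Euclidean ball bounded by $\Sigma_0$ with $k$ balls removed.
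\end{theorem}

We comment on the proofs. Testing a second variation with coordinate functions after a conformal balancing goes back to Hersch \cite{He}. Frank and Lieb \cite{FL} used it to prove sharp Sobolev inequalities, and Case and Wang \cite{CW} first applied their method on a manifold with boundary; see also \cite{Ca,CM}. On a circle domain this method does not apply directly, because the concave boundary terms add a large positive quantity to the second variation. We use three further ideas.
\begin{enumerate}
\item[(1)] We minimize over the constants $s_i$ as well as over the metric. This gives one negative term for each hole in the second variation.
\item[(2)] We test with the coordinates of the isometric embedding of $g$ in the light cone. The contribution of each hole is then at most minus a perfect square.
\item[(3)] If some $s_i$ vanishes, we double the domain across $\Sigma_i$. This doubles any violation of the inequality, while violations are bounded uniformly over all circle domains.
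\end{enumerate}

\begin{remark}
We do not settle the Question for Einstein metrics of non-constant curvature in dimensions $n\geq4$. Nor do we prove the analogue of Theorem \ref{thm:flat} for a convex spherical or hyperbolic ball with holes.
\end{remark}

Section \ref{S2} recalls the known inequalities and introduces a functional $\Theta$. In Section \ref{S3} we show that $\Theta$ has a minimizer if its infimum is below the level of the sphere. Section \ref{S4} classifies the minimizers and proves Theorem \ref{thm:sphere} and Corollary \ref{cor}. Theorem \ref{thm:flat} is proved in Section \ref{S5}, and Theorem \ref{thm:obata} and Proposition \ref{prop:example} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\begin{convention}
We write
\[
p=\tfrac{2n}{n-2},\quad q=\tfrac{2(n-1)}{n-2},\quad \theta=\tfrac{n-2}{n-1},\quad c_n=\tfrac{4(n-1)}{n-2},\quad\omega=\omega_{n-1},\quad S=2(n-1)\omega_n .
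\]
Given a background metric $g_0$ and $u\in H^1$, we put
\[
E[u]=\int(c_n|\nabla u|^2+R_{g_0}u^2)\,d\mu_{g_0}+2(n-1)\int_{\pa}h_{g_0}u^2\,d\sigma_{g_0},
\]
$V[u]=\int|u|^p\,d\mu_{g_0}$ and $A_i[u]=\int_{\Sigma_i}|u|^q\,d\sigma_{g_0}$. For smooth $u>0$ these are $\E(g)$, $\Vol(g)$ and $|\Sigma_i|_g$, where $g=u^{4/(n-2)}g_0$. They are conformally covariant, so we may move a circle domain by M\"obius transformations.
\end{convention}

We use the following known inequalities.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] \textup{(\cite{CL}; see also \cite{MN}.)} Let $(D,g_0)$ be a geodesic ball in a simply connected space form. If $u\in H^1(D)$ satisfies $V[u]=V[1]$ and $\int_{\pa D}|u|^q\,d\sigma=|\pa D|$, then $E[u]\geq E[1]$. If equality holds and $u>0$, then $u^{4/(n-2)}g_0$ is isometric to $g_0$.
\item[(ii)] \textup{(\cite{Au,Ta}.)} On $S^n$ we have $E[u]\geq n(n-1)\omega_n^{2/n}V[u]^{2/p}$. By reflection, the same holds on the hemisphere with $\omega_n/2$ in place of $\omega_n$.
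\item[(iii)] \textup{(\cite{E1,Be}.)} On the Euclidean unit ball $B$ we have $E[u]\geq2(n-1)\omega^{1/(n-1)}\|u\|_{L^q(\pa B)}^2$.
\end{enumerate}
\end{theorem}

If $g'=\psi^{-2}g$ and all derivatives are taken with respect to $g$, then
\begin{equation}\label{conf}
R_{g'}=\psi^2R_g+2(n-1)\psi\Delta\psi-n(n-1)|\nabla\psi|^2,\qquad h_{g'}=\psi h_g-\pa_\nu\psi .
\end{equation}

Define $\beta(s)=2(n-1)v(s)+2s\alpha(s)$. Since $v'=-\alpha/(1+s^2)$, we have
\[
\beta'=-2(n-2)\alpha,\qquad\beta(0)=S/2,\qquad\beta(\infty)=0 .
\]
For $A\geq0$ we set
\begin{equation}\label{defG}
G(A)=\inf_{s\geq0}\big\{2(n-2)sA+\beta(s)\big\}.
\end{equation}
For $A>0$ the infimum is attained only at
\[
s(A)=\big((\omega/A)^{\frac2{n-1}}-1\big)_+^{1/2}.
\]
Thus $\alpha(s(A))=A$ for $A\leq\omega$, and $s(A)=0$ for $A\geq\omega$. At $A=0$ we interpret $v(s(A))$ and $As(A)$ as $0$. Then
\begin{equation}\label{Gform}
G(A)=2(n-1)\big(v(s(A))+As(A)\big),\qquad G'(A)=2(n-2)s(A)\quad(A>0).
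\end{equation}
The function $G$ is nondecreasing, $G(0)=0$, and $G=S/2$ on $[\omega,\infty)$. The derivative of $z\mapsto G(z^{1/\theta})$ is $2(n-1)(\omega^{2/(n-1)}-z^{2/(n-2)})_+^{1/2}$. So this function is concave and $C^1$ on $[0,\infty)$, and consequently
\begin{equation}\label{mono}
\gamma_t(A):=t^{2-n}G(t^{n-1}A)\ \text{ is nonincreasing in $t>0$ and nondecreasing in $A$.}
\end{equation}

Now let $\Omega$ be a circle domain with the round background metric, and let $r_i\in(0,\pi)$ be the radius of $B_i$. Then $h_{g_0}=-\cot r_i$ on $\Sigma_i$, and H\"older's inequality gives
\begin{equation}\label{coercive}
E[u]+2(n-1)\omega^{\frac1{n-1}}\sum_i|\cos r_i|\,A_i[u]^\theta\geq\int_\Omega\big(c_n|\nabla u|^2+n(n-1)u^2\big)d\mu .
\end{equation}
We introduce the functional
\[
J[u]=E[u]-(n-1)(n-2)V[u]+\sum_{i=1}^kG(A_i[u]).
\]
It is of class $C^1$ on $H^1(\Omega)$, because $A_i[u]^\theta=\|u\|^2_{L^q(\Sigma_i)}$. For a vector $d=(E,V,A_1,\dots,A_k)$ with $V>0$ and $A_i\geq0$ we put
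\[
j_d(t)=t^{n-2}E-(n-1)(n-2)t^nV+\sum_iG(t^{n-1}A_i),\qquad\Theta(d)=\sup_{t>0}j_d(t).
\]
Then $\Theta\geq0$, and $\Theta$ is continuous and nondecreasing in $E$ and in each $A_i$. The supremum is attained when it is positive. For $u\neq0$ let $d[u]=(E[u],V[u],A_1[u],\dots,A_k[u])$ and
\[
\Theta[u]=\Theta(d[u])=\sup_{\lambda>0}J[\lambda u],\qquad\Lambda(\Omega)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\Theta[u].
\]
Our goal is to show that $\Lambda(\Omega)\geq S$.

\begin{lemma}\label{ray}
For $u\neq0$, the function $\lambda\mapsto J[\lambda u]$ has exactly one critical point in $(0,\infty)$. It is the maximum point, and it depends continuously on $u$. Call $u$ \emph{normalized} if this point is $\lambda=1$. With $s_i=s(A_i[u])$, this happens if and only if
\begin{equation}\label{nehari}
E[u]+2(n-1)\sum_is_iA_i[u]=n(n-1)V[u],
\end{equation}
and in that case
\begin{equation}\label{value}
\Theta[u]=2(n-1)\Big(V[u]+\sum_iv(s_i)\Big).
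\end{equation}
\end{lemma}

\begin{proof}
Let $d=d[u]$. By \eqref{Gform},
\[
\frac{j_d'(t)}{(n-2)t^{n-3}}=E-n(n-1)Vt^2+2(n-1)\sum_iA_i^\theta\Big(\omega^{\frac2{n-1}}-t^2A_i^{\frac2{n-1}}\Big)_+^{1/2}.
\]
The right side is continuous in $(t,d)$ and strictly decreasing in $t$. It is positive at $t=0$ by \eqref{coercive} and tends to $-\infty$. Its vanishing at $t=1$ is \eqref{nehari}. Finally \eqref{value} follows from \eqref{nehari} and \eqref{Gform}.
\end{proof}

\begin{lemma}\label{onehole}
If $k\leq1$, then $\Lambda(\Omega)\geq S$.
\end{lemma}

\begin{proof}
Let $u\neq0$, and write $A=A_1[u]$ if $k=1$ and $A=0$ if $k=0$. After multiplying $u$ by a constant, we may assume that $V[u]+v(s)=\omega_n$, where $s=s(A)$. We claim that
\[
E[u]\geq n(n-1)V[u]-2(n-1)sA .
\]
If $A=0$, then $u$ extends by zero to $S^n$, and we apply Theorem \ref{known}(ii). If $0<A\leq\omega$, then $V[u]$ and $A$ are the volume and boundary area of $S^n$ minus a ball of radius $\operatorname{arccot}s$, and we apply Theorem \ref{known}(i). If $A>\omega$, then $s=0$ and $V[u]=\omega_n/2$, and we apply Theorem \ref{known}(ii) on the hemisphere. The claim and \eqref{Gform} give $J[u]\geq2(n-1)(V[u]+v(s))=S$.
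\end{proof}

\section{Existence of minimizers below the level of the sphere}\label{S3}

We follow the concentration-compactness scheme of Lions \cite{Li}. The next lemma supplies the strict subadditivity that it requires.

\begin{lemma}\label{subadd}
Let $0<\Lambda<S$, and let $d,d',d''$ be vectors as above with $V',V''>0$. Suppose that $A_i''=0$ for $i\neq1$, that
\begin{equation}\label{split}
E\geq E'+E'',\qquad V=V'+V'',\qquad A_i\geq\max\{A_i',A_i''\}\ \text{ for all }i,
\end{equation}
and that $\Theta(d')\geq\Lambda$ and $\Theta(d'')\geq S$. Then $\Theta(d)>\Lambda$.
\end{lemma}

\begin{proof}
Choose $t_1,t_2>0$ with $j_{d'}(t_1)\geq\Lambda$ and $j_{d''}(t_2)\geq S$, and let $t=\min\{t_1,t_2\}$. Divide these inequalities by $t_1^{n-2}$ and $t_2^{n-2}$ respectively and add them. Using \eqref{split}, we obtain
\[
E-(n-1)(n-2)Vt^2\geq t_1^{2-n}\Lambda+t_2^{2-n}S-\sum_i\gamma_{t_1}(A_i')-\gamma_{t_2}(A_1'').
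\]
By \eqref{mono}, $\gamma_t(A_i)\geq\gamma_{t_1}(A_i')$ for all $i$, and $\gamma_t(A_1)\geq\gamma_{t_2}(A_1'')$. Also $G\leq S/2$. If $t=t_1$, it follows that
\[
t^{2-n}j_d(t)\geq t^{2-n}\Lambda+t_2^{2-n}S-\gamma_{t_2}(A_1'')>t^{2-n}\Lambda .
\]
If $t=t_2<t_1$, then
\[
t^{2-n}j_d(t)\geq t^{2-n}S+t_1^{2-n}\Lambda-\gamma_{t_1}(A_1')>t^{2-n}S-t_1^{2-n}(S-\Lambda)\geq t^{2-n}\Lambda .\qedhere
\]
\end{proof}

\begin{proposition}\label{exist}
If $\Lambda(\Omega)<S$, then $\Theta$ has a nonnegative normalized minimizer.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(\Omega)$, and let $\{u_j\}$ be a normalized minimizing sequence. By \eqref{value}, $V[u_j]$ is bounded. By \eqref{nehari}, $E[u_j]\leq n(n-1)V[u_j]$. The compactness of the trace in $L^2$ gives $E[u]\geq\frac{c_n}2\int|\nabla u|^2-C\int u^2$, so $\{u_j\}$ is bounded in $H^1$.

Suppose that $V[u_j]\to0$ along a subsequence. The same inequalities show that $u_j\to0$ in $H^1$, and so $A_i[u_j]\to0$. For small $A$ we have $As(A)\geq|\cos r_i|\,\omega^{1/(n-1)}A^\theta$. Hence \eqref{nehari}, \eqref{coercive} and the Sobolev embedding give $V[u_j]\geq C^{-1}V[u_j]^{2/p}$ for large $j$, which is impossible. Therefore $V[u_j]$ is bounded away from zero, and $\Lambda>0$ by \eqref{value}.

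Pass to a subsequence such that $d[u_j]\to d$ and $u_j\rightharpoonup u$ in $H^1$, with almost everywhere convergence in $\Omega$ and on $\pa\Omega$. Then $\Theta(d)=\Lambda$. Put $w_j=u_j-u$. We may assume that $|w_j|^pd\mu$ converges weakly to a measure $\eta$ on $\Omega$. By the Brezis--Lieb lemma \cite{BL}, $V=V[u]+\eta(\Omega)$.

We claim that $\eta=0$. Otherwise there is a compact set $K\subset\Omega$ with $\eta(K)>0$ which meets at most one boundary component. We may assume that it is disjoint from $\Sigma_i$ for $i\neq1$. Let $0\leq\chi\leq1$ be a smooth function that equals $1$ on $K$ and vanishes near $\Sigma_i$ for $i\neq1$. Put $u_j'=u+(1-\chi)w_j$ and $u_j''=\chi w_j$. Since $w_j\to0$ in $L^2(\Omega)$ and in $L^2(\pa\Omega)$,
\begin{align*}
E[u_j]&=E[u]+c_n\int|\nabla w_j|^2+o(1),\\
E[u_j']&=E[u]+c_n\int(1-\chi)^2|\nabla w_j|^2+o(1),\\
E[u_j'']&=c_n\int\chi^2|\nabla w_j|^2+o(1).
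\end{align*}
The Brezis--Lieb lemma gives
\[
V[u_j']\to V[u]+\int(1-\chi)^pd\eta,\qquad V[u_j'']\to\int\chi^pd\eta,
\]
and $\max\{A_i[u_j'],A_i[u_j'']\}\leq A_i[u_j]+o(1)$. We let $j\to\infty$, and then let $\chi$ converge pointwise to the characteristic function of $K$. Along subsequences, $d[u_j']$ and $d[u_j'']$ converge to vectors $d'$ and $d''$ that satisfy \eqref{split}, with $V''=\eta(K)>0$.

Each $u_j''$ extends by zero to $S^n\setminus B_1$. So $\Theta(d'')\geq S$ by Lemma \ref{onehole}. If $V'=0$, then $u=0$ and $E'\geq0$, whence $\Theta(d)\geq\Theta(d'')\geq S$. If $V'>0$, then $\Theta(d')\geq\Lambda$, and Lemma \ref{subadd} gives $\Theta(d)>\Lambda$. Both conclusions contradict $\Theta(d)=\Lambda<S$.

Hence $\eta=0$ and $V[u]=V>0$. By lower semicontinuity, $E[u]\leq E$ and $A_i[u]\leq A_i$. Thus $\Theta[u]\leq\Lambda$, and a multiple of $|u|$ is the required minimizer.
\end{proof}

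\begin{lemma}\label{EL}
Let $u\geq0$ be a normalized minimizer of $\Theta$. Then $u$ is smooth and positive on $\Omega$. The metric $g=u^{4/(n-2)}g_0$ has $R_g=n(n-1)$, and $h_g=-s(A_i[u])$ on $\Sigma_i$.
\end{lemma}

\begin{proof}
Let $f\in H^1(\Omega)$, and choose $\lambda_\epsilon$ so that $\lambda_\epsilon(u+\epsilon f)$ is normalized. Then $\lambda_\epsilon\to1$ as $\epsilon\to0$, and
\[
0\leq\Theta[u+\epsilon f]-\Theta[u]\leq J[\lambda_\epsilon(u+\epsilon f)]-J[\lambda_\epsilon u]=\epsilon J'[u]f+o(\epsilon).
\]
So $J'[u]=0$. This says that $u$ is a weak solution of \eqref{pde} with $\kappa=1$ and $c=-s(A_i[u])$ on $\Sigma_i$, the nonlinear boundary term being absent on any $\Sigma_i$ with $A_i[u]=0$. Cherrier's regularity theorem \cite{Ch}, the strong maximum principle and Hopf's lemma show that $u$ is smooth and positive up to the boundary. In particular all $A_i[u]$ are positive.
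\end{proof}

\section{Classification of minimizers}\label{S4}

\subsection{The second variation}

\begin{proposition}\label{key}
Let $u\geq0$ be a normalized minimizer of $\Theta$ such that $s_i:=s(A_i[u])>0$ for all $i$. Then a M\"obius transformation maps $(\Omega,u^{4/(n-2)}g_0)$ isometrically onto the unit sphere minus $k$ balls of radii $\operatorname{arccot}s_i$. In particular $\Theta[u]=S$.
\end{proposition}

\begin{proof}
Let $g=u^{4/(n-2)}g_0$ and $A_i=|\Sigma_i|_g=\alpha(s_i)$. In this proof all integrals and derivatives are taken with respect to $g$.

\emph{Step 1: stability.} The function $G$ is smooth near each $A_i$, and
\[
G''(A_i)=-\frac{2(n-2)(1+s_i^2)}{(n-1)s_iA_i}.
\]
For a smooth function $f$ we expand $J[u(1+\epsilon f)]$ with $g$ as background metric. By Lemma \ref{EL} the linear term vanishes. The coefficient of $\epsilon^2$ is
\begin{align*}
&\int_\Omega\Big(c_n|\nabla f|^2+n(n-1)f^2-(n-1)(n-2)\tfrac{p(p-1)}2f^2\Big)\\
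&\quad+\sum_i\Big[\big((n-2)q(q-1)-2(n-1)\big)s_i\int_{\Sigma_i}f^2+\tfrac{q^2}2G''(A_i)\Big(\int_{\Sigma_i}f\Big)^2\Big].
\end{align*}
This equals $c_nQ(f,f)$, where
\begin{equation}\label{Q}
Q(f,f)=\int_\Omega(|\nabla f|^2-nf^2)+\sum_i\Big[s_i\int_{\Sigma_i}f^2-\frac{1+s_i^2}{s_iA_i}\Big(\int_{\Sigma_i}f\Big)^2\Big].
\end{equation}
For the associated bilinear form we have
\[
Q(f,1)=-\int f\,d\xi,\qquad\text{where }\ d\xi=n\,d\mu_g+\sum_is_i^{-1}d\sigma_g|_{\Sigma_i}.
\]
In particular $Q(1,1)<0$. We apply the implicit function theorem to the critical point of $\lambda\mapsto J[\lambda u(1+\epsilon f)]$, which is the maximum point by Lemma \ref{ray}. This yields
\[
\Theta[u(1+\epsilon f)]=\Theta[u]+c_n\epsilon^2\Big(Q(f,f)-\frac{Q(f,1)^2}{Q(1,1)}\Big)+o(\epsilon^2).
\]
Since $u$ is a minimizer,
\begin{equation}\label{stable}
Q(f,f)\geq0\quad\text{whenever }\int f\,d\xi=0 .
\end{equation}

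\emph{Step 2: balancing.} Write $g=\psi^2g_0$, and let $x=(x_1,\dots,x_{n+1})$ be the position vector of $S^n$. The vector
\[
Z=\int\psi\,(1,x)\,d\xi
\]
in Minkowski space $\R^{1,n+1}$ is future timelike. A time-preserving Lorentz transformation $L$ induces a M\"obius transformation $\phi$ by the rule $L(1,x)=\ell(x)(1,\phi(x))$, and $\phi^*g_0=\ell^{-2}g_0$. If we move $\Omega$ by $\phi$, then $\psi$ is replaced by $\psi\ell$, and $Z$ is replaced by $LZ$. We choose $L$ so that $LZ$ lies on the time axis, and keep our notation for the moved domain. Then
\[
\int\psi x_a\,d\xi=0,\qquad a=1,\dots,n+1,
\]
and \eqref{stable} applies to each function $\psi x_a$.

\emph{Step 3: the sum over the test functions.} Put $H_i=\cot r_i$, where $r_i$ now denotes the radius of the moved ball. This number may have either sign. Applying \eqref{conf} to $g_0=\psi^{-2}g$, we get
\[
n(1-\psi^2)=2\psi\Delta\psi-n|\nabla\psi|^2\ \text{ in }\Omega,\qquad\pa_\nu\psi=H_i-s_i\psi\ \text{ on }\Sigma_i .
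\]
Integration by parts gives
\[
n\int_\Omega(1-\psi^2)=-(n+2)\int_\Omega|\nabla\psi|^2+2\sum_i\int_{\Sigma_i}\psi(H_i-s_i\psi).
\]
Since $\sum_ax_a^2=1$ and $\sum_a|\nabla x_a|^2=n\psi^{-2}$, we have $\sum_a|\nabla(\psi x_a)|^2=|\nabla\psi|^2+n$. Therefore
\begin{multline}\label{sum}
\sum_aQ(\psi x_a,\psi x_a)=-(n+1)\int_\Omega|\nabla\psi|^2\\
+\sum_i\Big[\int_{\Sigma_i}(2H_i\psi-s_i\psi^2)-\frac{1+s_i^2}{s_iA_i}\Big|\int_{\Sigma_i}\psi x\Big|^2\Big].
\end{multline}

To estimate the last term, note that $\int_{\Sigma_i}\psi^{1-n}=|\Sigma_i|_{g_0}=\omega\sin^{n-1}r_i$. By Jensen's inequality and $A_i=\alpha(s_i)$,
\[
\frac1{A_i}\int_{\Sigma_i}\psi\geq\Big(\frac{\omega\sin^{n-1}r_i}{A_i}\Big)^{-\frac1{n-1}}=\frac1{\sqrt{1+s_i^2}\,\sin r_i}.
\]
On $\Sigma_i$ the component of $x$ along the center of $B_i$ is the constant $\cos r_i$. Hence
\[
\Big|\int_{\Sigma_i}\psi x\Big|\geq|\cos r_i|\int_{\Sigma_i}\psi\geq\frac{|H_i|A_i}{\sqrt{1+s_i^2}}.
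\]
So the bracket in \eqref{sum} is at most $\int_{\Sigma_i}(2H_i\psi-s_i\psi^2-H_i^2/s_i)$, and we arrive at
\[
0\leq\sum_aQ(\psi x_a,\psi x_a)\leq-(n+1)\int_\Omega|\nabla\psi|^2-\sum_i\frac1{s_i}\int_{\Sigma_i}(H_i-s_i\psi)^2 .
\]
Thus $\psi$ is constant. Since $R_g=R_{g_0}$, we have $\psi=1$, and then $H_i=s_i$. Finally $V[u]+\sum_iv(s_i)=\omega_n$, so $\Theta[u]=S$ by \eqref{value}.
\end{proof}

\subsection{Doubling and the proof of Theorem \ref{thm:sphere}}

\begin{proposition}\label{main}
For every circle domain $\Omega$ and every nonzero $u\in H^1(\Omega)$ we have $\Theta[u]\geq S$. If $u\geq0$ is normalized and $\Theta[u]=S$, then $u^{4/(n-2)}g_0$ has constant sectional curvature $1$.
\end{proposition}

\begin{proof}
We first describe the doubling. Suppose that $u$ is normalized and that $s(A_1[u])=0$, so that $G(A_1[u])=S/2$. Move $\Omega$ so that $\Sigma_1$ is the equator. The union $\Omega^*$ of $\Omega$ and its mirror image is a circle domain with $2(k-1)$ boundary components. Let $u^*$ be the even extension of $u$. Since the equator is minimal, $E[u^*]=2E[u]$. Also $V[u^*]=2V[u]$, and each $A_i[u]$ with $i\geq2$ occurs twice. Hence \eqref{nehari} holds for $u^*$, and
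\begin{equation}\label{double}
S-\Theta[u^*]=S-2\big(\Theta[u]-S/2\big)=2\big(S-\Theta[u]\big).
\end{equation}

Let $\delta$ be the supremum of $S-\Lambda(\Omega)$ over all circle domains in $S^n$, with any number of holes. Since $\Lambda\geq0$, we have $\delta\leq S$. Suppose that $\delta>0$, and choose $\Omega$ with $S-\Lambda(\Omega)>\delta/2$. By Proposition \ref{exist} there is a nonnegative normalized minimizer $u$. As $\Theta[u]<S$, Proposition \ref{key} shows that $s(A_i[u])=0$ for some $i$. Doubling across $\Sigma_i$ and using \eqref{double}, we get $S-\Lambda(\Omega^*)>\delta$. This contradiction proves the inequality.

Now let $u\geq0$ be normalized with $\Theta[u]=S$. Then $u$ is a minimizer. If all $s(A_i[u])$ are positive, Proposition \ref{key} applies. Otherwise exactly one of them vanishes, by \eqref{value} and $v(0)=\omega_n/2$. We double across that component. By \eqref{double}, $u^*$ is a normalized minimizer on $\Omega^*$, and Proposition \ref{key} applies to it.
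\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sphere}}]
Let $g=u^{4/(n-2)}g_0$, and let $D$ and $D_*$ be the left and right sides of \eqref{ineq:sphere}. Taking $s=s_i/t$ in \eqref{defG}, we get
\begin{equation}\label{compare}
j_{d[u]}(t)\leq t^{n-2}(D-D_*)+F(t),
\end{equation}
where
\[
F(t)=t^{n-2}D_*-(n-1)(n-2)t^nV_*+\sum_i\beta(s_i/t).
\]
We have $F(1)=2(n-1)\big(V_*+\sum_iv(s_i)\big)=S$ and
\[
\frac{F'(t)}{(n-2)t^{n-3}}=D_*-n(n-1)V_*t^2+2\omega\sum_is_i(t^2+s_i^2)^{-\frac{n-1}2}.
\]
The right side is strictly decreasing and vanishes at $t=1$. Hence $F(t)<S$ for $t\neq1$.

Suppose that $D\leq D_*$. At the maximum point $t$ of $j_{d[u]}$, the left side of \eqref{compare} is at least $S$ by Proposition \ref{main}. This forces $t=1$, $D=D_*$ and equality in \eqref{compare}. So $u$ is normalized, $\Theta[u]=S$ and $s(A_i[u])=s_i$. By Proposition \ref{main} and Lemma \ref{EL}, $g$ has constant curvature $1$ and $h_g=-s_i$ on $\Sigma_i$.

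Conversely, let $g$ have these properties. Each $\Sigma_i$ is umbilic, so by the Gauss equation it is a sphere of constant curvature $1+s_i^2$. Thus $|\Sigma_i|_g=\alpha(s_i)$, and $D=D_*$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Let $g=u^{4/(n-2)}g_0$ and
\[
I(t)=t^{n-2}\E(g)+2(n-2)s\,t^{n-1}|\pa\Omega|_g-(n-1)(n-2)t^n\Vol(g).
\]
Since $\E(g)>0$, this function has only one positive critical point, which is its maximum point. The curvature conditions give $I'(1)=0$ and $I(1)=2(n-1)\Vol(g)-2s|\pa\Omega|_g$. By \eqref{defG}, $j_{d[u]}(t)\leq I(t)+k\beta(s)$. Therefore $S\leq\Theta[u]\leq I(1)+k\beta(s)$, which is the stated inequality.

If equality holds, then $\Theta[u]=S$, and $g$ has constant curvature by Proposition \ref{main}. Conversely, if $g$ has constant curvature, then by Liouville's theorem it is the pullback of the round metric by a M\"obius transformation. The image is $S^n$ minus $k$ balls of radius $\operatorname{arccot}s$, and equality holds.
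\end{proof}

\section{The scalar-flat inequality}\label{S5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:flat}}]
After a conformal map, $\Omega$ is the closed Euclidean unit ball minus balls $B_{\rho_i}(y_i)$, $1\leq i\leq k$, and $\Sigma_0$ is the unit sphere. We use the Euclidean background metric. Put $Q_*=2(n-1)\omega^{1/(n-1)}$ and
\[
\mathcal F[u]=E[u]+Q_*\sum_{i=1}^kA_i[u]^\theta,\qquad\Gamma=\inf_{A_0[u]=1}\mathcal F[u].
\]
H\"older's inequality gives $2(n-1)\rho_i^{-1}\int_{\Sigma_i}u^2\leq Q_*A_i[u]^\theta$, with equality for constants. Hence
\[
\mathcal F[u]\geq c_n\int_\Omega|\nabla u|^2+2(n-1)\int_{\Sigma_0}u^2,\qquad\mathcal F[1]=Q_*A_0[1]^\theta .
\]
So $0<\Gamma\leq Q_*$. We shall prove that $\Gamma$ is attained if $\Gamma<Q_*$, and that every nonnegative minimizer is constant after a M\"obius transformation of the ball. These two facts imply the theorem.

\emph{Step 1: existence.} Suppose that $\Gamma<Q_*$. A minimizing sequence $\{u_j\}$ is bounded in $H^1$. Let $u$ be a weak limit and $w_j=u_j-u$. Then
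\[
\mathcal F[u_j]\geq\mathcal F[u]+c_n\int_\Omega|\nabla w_j|^2+o(1).
\]
We cut $w_j$ off near the holes and apply Theorem \ref{known}(iii). This gives $c_n\int|\nabla w_j|^2\geq Q_*A_0[w_j]^\theta+o(1)$. With $a=A_0[u]$, the Brezis--Lieb lemma yields $\Gamma\geq\Gamma a^\theta+Q_*(1-a)^\theta$. So $a=1$, and $|u|$ is a minimizer.

\emph{Step 2: stability.} Let $u\geq0$ be a minimizer. As in Lemma \ref{EL}, $u$ is smooth, positive and harmonic. The metric $g=u^{4/(n-2)}|dx|^2$ has constant mean curvature $c>0$ on $\Sigma_0$, and mean curvature $-s_i$ on $\Sigma_i$, where $s_i=(\omega/A_i)^{1/(n-1)}$. The second variation of $\mathcal F-\Gamma A_0^\theta$ in the direction $uf$ is computed as in \eqref{Q}. If $\int_{\Sigma_0}f\,d\sigma_g=0$, it gives
\[
\int_\Omega|\nabla f|_g^2\,d\mu_g-c\int_{\Sigma_0}f^2d\sigma_g+\sum_{i=1}^ks_i\min_{b\in\R}\int_{\Sigma_i}(f-b)^2d\sigma_g\geq0 .
\]
By Hersch's lemma \cite{He}, after a M\"obius transformation of the ball we have $\int_{\Sigma_0}x\,d\sigma_g=0$. We take $f=x_a$, choose $b$ to be the $a$-th coordinate of $y_i$, and sum over $a$. Then
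\begin{equation}\label{flatstable}
n\int_\Omega u^2dx-cA_0+\sum_{i=1}^ks_i\rho_i^2A_i\geq0 .
\end{equation}

\emph{Step 3: an integral identity.} Let $W=\frac{1-|x|^2}2+\frac1{n-2}$. Since $\Delta u=0$ and $\Delta W=-n$, Green's formula gives
\[
n\int_\Omega u^2+2\int_\Omega W|\nabla u|^2=\int_{\pa\Omega}(2Wu\,\pa_\nu u-u^2\pa_\nu W).
\]
On $\Sigma_0$ we have $\pa_\nu u=\frac{n-2}2(cu^{q-1}-u)$, so the integrand on the right is $cu^q$. On $\Sigma_i$ write $x=y_i+\rho_ie$ with $|e|=1$. There
\[
\pa_\nu u=\tfrac{n-2}2\big(\rho_i^{-1}u-s_iu^{q-1}\big),\qquad\pa_\nu W=\rho_i+y_i\cdot e .
\]
Thus \eqref{flatstable} becomes $2\int_\Omega W|\nabla u|^2\leq\sum_iT_i$, where
\[
T_i=\int_{\Sigma_i}\Big((n-2)W\big(\rho_i^{-1}u^2-s_iu^q\big)-u^2(\rho_i+y_i\cdot e)\Big)d\sigma+s_i\rho_i^2A_i .
\]

\emph{Step 4: the sign of $T_i$.} We drop the index $i$ and write $\langle\cdot\rangle$ for the Euclidean average over $\Sigma_i$. Let $u=\bar uf$, where $\bar u>0$ is constant and $\langle f^q\rangle=1$. Then $A=\omega\rho^{n-1}\bar u^q$ and $s\bar u^q=\bar u^2/\rho$. On $\Sigma_i$ we have
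\[
(n-2)W=W_0-(n-2)\rho\,y\cdot e,\qquad W_0=1+\tfrac{n-2}2\big(1-|y|^2-\rho^2\big).
\]
Put $N=(n-2)f^q+1-(n-1)f^2$. By the inequality of arithmetic and geometric means, $N\geq0$. Also $\langle N\rangle=(n-1)(1-\langle f^2\rangle)$ and $\langle y\cdot e\rangle=0$. Therefore
\begin{align*}
\frac{T_i}{\omega\rho^{n-2}\bar u^2}&=(W_0-\rho^2)\big(\langle f^2\rangle-1\big)+\rho\,\langle(y\cdot e)N\rangle\\
&\leq-\frac{\langle N\rangle}{n-1}\Big(W_0-\rho^2-(n-1)\rho|y|\Big)\\
&=-\frac{\langle N\rangle}{n-1}\Big(1-\rho(\rho+|y|)+\tfrac{n-2}2\big(1-(\rho+|y|)^2\big)\Big).
\end{align*}
The hole lies inside the unit ball, so $\rho+|y|<1$ and $T_i\leq0$. Hence $u$ is constant.
\end{proof}

\section{Manifolds of constant curvature}\label{S6}

\subsection{Proof of Theorem \ref{thm:obata}}

If $g$ has constant curvature $\kappa$ and $h_g=c$, then $\E(g)=\E(g_0)$, since the volumes and the areas agree. It remains to prove the inequality and the converse statement. Let $g=u^{4/(n-2)}g_0$.

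Suppose first that $\kappa\leq0$ and $c\leq0$. H\"older's inequality gives $\int_Mu^2\leq\Vol(g_0)$ and $\int_{\pa M}u^2\leq|\pa M|_{g_0}$. So $E[u]\geq E[1]$, with equality only if $u=1$.

In the remaining cases we scale so that $\kappa\in\{1,0,-1\}$, and we have $\kappa=1$ or $c>0$. Let $X$ be the simply connected space form of curvature $\kappa$. A complete connected umbilic hypersurface of $X$ with mean curvature $c$ is a sphere, a horosphere or an equidistant hypersurface. It is simply connected, and it divides $X$ into two closed regions. We call a region \emph{outer} if the hypersurface has mean curvature $c$ with respect to the normal pointing into it.

\begin{lemma}\label{develop}
The universal cover $\widetilde M$ is isometric to $X$ minus the interiors of a family of pairwise disjoint outer regions.
\end{lemma}

\begin{proof}
The developing map $\widetilde M\to X$ is a local isometry. It maps each boundary component into a hypersurface as above. The component is complete, so this restriction is a covering, and hence an isometry. Use it to attach to the component the outer region into which its outward normal points. We obtain a connected manifold $Y\supset\widetilde M$ without boundary and a local isometry $Y\to X$. Since $M$ is compact, the distances between distinct boundary components of $\widetilde M$ are bounded below. All the pieces are complete, so $Y$ is complete. Thus $Y\to X$ is a covering, and therefore an isometry.
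\end{proof}

\emph{Case 1: $\kappa=1$ and $c\leq0$.} The outer regions are disjoint balls of radius $\operatorname{arccot}|c|$. So $\widetilde M$ is a circle domain and the covering is finite. We apply Theorem \ref{thm:sphere} with all $s_i=|c|$ to the lift of $g$. The lift of $g_0$ gives equality in \eqref{ineq:sphere}, and both lifts have the same volume and total boundary area. The assertion follows.

\emph{Case 2: $c>0$ and $\kappa+c^2\geq0$.} Any two outer regions meet. So $\widetilde M$ is a geodesic ball or a horoball. A horoball is excluded, because the distance to its boundary is unbounded. Every isometry of a ball fixes its center, so $M=\widetilde M$, and Theorem \ref{known}(i) applies.

\emph{Case 3: $\kappa=-1$ and $0<c<1$.} Write $c=\tanh\rho$. The outer regions have the form $\{t_j\geq\rho\}$, where $t_j$ is the signed distance to a totally geodesic hyperplane. The half-spaces $\{t_j>0\}$ are pairwise disjoint. Indeed, suppose that $t_i$ and $t_j$ are both positive at a point. As $n\geq3$, there is a geodesic through this point orthogonal to both gradients. Along it $\sinh t_i$ and $\sinh t_j$ grow like the hyperbolic cosine of arclength, so the two outer regions would meet.

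Define a vector field $Z$ on $\widetilde M$ by $Z=(\tanh t_j)\nabla t_j$ on $\{0<t_j\leq\rho\}$ and $Z=0$ elsewhere. It is Lipschitz and descends to $M$. Its divergence is $1+(n-2)\tanh^2t_j$ where $Z\neq0$. Hence
\[
|Z|<1,\qquad\dv Z\leq n-1,\qquad\langle Z,\nu\rangle=c\ \text{ on }\pa M .
\]
Put $w=u^{q-1}-u$ and $P=2(n-2)u^q-2(n-1)u^2+2$. Then $P\geq0$ by the inequality of arithmetic and geometric means, and
\[
\nabla P=4(n-1)w\nabla u,\qquad(n-2)u^p-nu^2+2=(n-2)w^2+P .
\]
Using $\int_M(u^p-1)=0$ and $\int_{\pa M}(u^q-1)=0$, and then the divergence theorem for $PZ$, we obtain
\begin{align*}
E[u]-E[1]&=\int_M\big(c_n|\nabla u|^2+(n-1)(n-2)w^2+(n-1)P\big)-c\int_{\pa M}P\\
&=\int_M\Big(c_n\big|\nabla u-\tfrac{n-2}2wZ\big|^2+(n-1)(n-2)(1-|Z|^2)w^2\\
&\qquad\qquad+(n-1-\dv Z)P\Big).
\end{align*}
This is nonnegative, and it vanishes only if $w=0$, that is, $u=1$. The proof of Theorem \ref{thm:obata} is complete. \qed

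\subsection{Solutions that are not Einstein}

We use the classical reduction to an ordinary differential equation on a cylinder, as in \cite{Sc,E2}.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:example}}]
Let $s=|c|$ and $r=\operatorname{arccot}s$, and let $d<\pi$ be the distance between the two centers. The manifold $M$ is conformal to $[-T,T]\times S^{n-1}$, where $\cosh2T$ is the inversive distance of the two boundary spheres:
\[
\cosh2T=\frac{\cos^2r-\cos d}{\sin^2r}<1+2s^2 .
\]
Thus $\sinh T<s$. For $0<a\leq1$, let $\varphi_a$ be the even solution of
\[
\varphi''=\varphi+\tfrac n2\mu\varphi^{n-1},\qquad\varphi(0)=a,\qquad\varphi'(0)=0,\qquad\text{where }\mu=(1-a^2)a^{-n}.
\]
Then $(\varphi_a')^2=\varphi_a^2-1+\mu\varphi_a^n$. By \eqref{conf}, the metric $g_a=\varphi_a^{-2}(dt^2+g_{S^{n-1}})$ has scalar curvature $n(n-1)$, and its mean curvature is $-\varphi_a'(T)$ at both ends.

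We have $\varphi_1=\cosh t$, so $\varphi_1'(T)<s$. The function $\chi=\varphi_a/a$ satisfies $\chi''\geq\frac n2(a^{-2}-1)\chi^{n-1}$. Hence $\varphi_a$ blows up before time $T$ when $a$ is small. Let $(a_*,1]$ be the maximal interval of parameters containing $1$ for which $\varphi_a$ exists on $[0,T]$. Both $\varphi_a$ and $\varphi_a'$ increase on $[0,T]$, so $\varphi_a'(T)$ is unbounded as $a\searrow a_*$. By continuity, $\varphi_a'(T)=s$ for some $a<1$. The trace-free Ricci tensor of $g_a$ is $(n-2)(\varphi_a''/\varphi_a-1)$ times the trace-free part of $dt^2$. It does not vanish, since $\mu>0$.
\end{proof}

\end{document}
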